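\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Quot}{\mathsf{Quot}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\se}{\mathsf e}
\newcommand{\sy}{\mathsf y}
\newcommand{\bY}{\mathbf Y}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\bbeta}{\boldsymbol\eta}
\newcommand{\eps}{\varepsilon}

\begin{document}
\baselineskip=16pt
\title[Descendent series of Quot schemes]{A closed formula for the descendent series of Quot schemes of surfaces}
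\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a nonsingular projective surface with $H^1(\OO_X)=0$. We evaluate all descendent integrals on the Quot schemes of torsion quotients of $\OO_X^N$, for every $N$ and every curve class. An arbitrary genus of the virtual tangent bundle may be inserted, so the virtual Euler characteristics are included. The answer is a residue of periods of hyperelliptic curves of genus $N-1$, taken at the curve with nodes at the roots of $x^N=q$. Earlier general formulas required the supporting curves to be virtually rigid, which excludes most classes on rational surfaces. For $N=2$ and $p_g=0$, we express the point descendent invariants as coefficients of products of Jacobi theta functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Motivation}
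The Vafa--Intriligator formula computes virtual intersection numbers on the Quot schemes of a curve as a sum over the roots of $x^N=q$, see \cite{MO}. Over a surface, the Quot schemes of torsion quotients also carry virtual classes \cite{MOP}. A formula of the same kind holds as long as the supporting curves are virtually rigid \cite{AJLOP,L,OP}.

Rigidity is automatic when $p_g>0$, but it fails for most curve classes on a rational surface. Oprea and Pandharipande \cite{OP} remarked that exact calculations for these surfaces would need other methods. Johnson, Oprea and Pandharipande \cite{JOP} then proved that the descendent series are rational for $N=1$, by an argument which does not identify them.

We find the formula without the rigidity assumption. Each root of $x^N=q$ opens up into a branch cut, whose size is governed by the hyperplane class of a linear system. The invariants are Taylor coefficients of periods of the resulting hyperelliptic curve.

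\subsection{Quot schemes and descendent series}
Throughout, $X$ is a connected nonsingular complex projective surface with $H^1(\OO_X)=0$ and canonical class $K$. We identify $H^4(X)$ with the scalars and write
$$\chi=\chi(\OO_X),\qquad \se=12\chi-K^2,\qquad \mathsf s=K^2-8\chi .$$
Thus $\se$ is the Euler characteristic and $\mathsf s$ is the signature. The scheme $\Quot_X(\mathbb C^N,\beta,n)$ parameterizes sequences
$$0\to S\to \mathbb C^N\otimes\OO_X\to Q\to 0,\qquad \operatorname{rank}Q=0,\quad c_1(Q)=\beta,\quad \chi(Q)=n .$$
Its virtual tangent bundle $T^{\vir}=\RHom(S,Q)$ has rank $Nn+\beta^2$. Let $\pi$ be the projection along $X$. For $\gamma\in H^*(X)$, set
$$\tau_k(\gamma)=-\pi_*\big(\ch_k(S\otimes K)\cdot\gamma\big).$$
By Riemann--Roch, the insertions $\ch_k(\alpha^{[n]})$ of \cite{JOP} are linear combinations of these classes and of $1$.

Let $t(x)=\sum t_kx^k/k!$ be a polynomial whose coefficients $t_k\in H^*(X)$ have indeterminate coordinates, and put $\tau(t)=\sum\tau_k(t_k)$. If $t^j$ is the component of $t$ in $H^{2j}(X)$, then $\tau(t)$ depends only on
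$$v_0=(t^0)'',\qquad v_1=(t^1)',\qquad v_2=t^2 .$$
Let $g(u)=\exp F(u)$ be a genus, where $F=\sum_{k\geq1}F_ku^k$ has indeterminate coefficients. We study
$$Z^g_{X,N,\beta}(t)=\sum_{n}q^n\int_{[\Quot_X(\mathbb C^N,\beta,n)]^{\vir}}e^{\tau(t)}\,g(T^{\vir}).$$
For $g=1+u$, the constant term in $t$ is the series of virtual Euler characteristics of \cite{OP}, and the other coefficients give the descendent series of \cite{JOP}.

For a divisor class $\alpha$, let
$$d(\alpha)=\tfrac12\alpha(\alpha-K),\qquad\chi(\alpha)=d(\alpha)+\chi .$$
The linear system $|\alpha|$ has a virtual class of dimension $d(\alpha)$, whose degree is the Seiberg--Witten invariant $\SW(\alpha)$. If $p_g=0$, then $\SW(\alpha)=1$ for effective $\alpha$ with $d(\alpha)\geq0$, and $\SW(\alpha)=0$ otherwise.

The series $Z^g_{X,N,\beta}$ has been computed when
\begin{itemize}
\item[(i)] $\beta=0$ \cite{B,JOP,OP},
\item[(ii)] every splitting $\beta=\sum\beta_i$ with $\prod\SW(\beta_i)\neq0$ has all $d(\beta_i)=0$, in particular when $p_g>0$ \cite{AJLOP,L}.
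\end{itemize}
No nonzero effective class on $\mathbb P^2$ satisfies (ii).

\subsection{Hyperelliptic curves}\label{hyp}
Fix distinct points $z_1,\dots,z_N$, and let $\sigma(x)$ be a monic polynomial of degree $2N$ close to $\sigma_0=\prod(x-z_i)^2$. Join the two roots near $z_i$ by a short cut. Outside the cuts, take the branch $\sqrt\sigma\sim x^N$. We write $\oint_i$ for the integral around the $i$-th cut and $\oint$ for the integral over a large circle, both divided by $2\pi\sqrt{-1}$. The following objects are attached to $\sigma$.
\begin{itemize}
\item[(a)] The differentials $\varpi=d\log\sqrt\sigma$ and $\omega_1,\dots,\omega_N$. Here $\omega_i$ is $dx/\sqrt\sigma$ times a polynomial of degree less than $N$, and $\oint_j\omega_i=\delta_{ij}$.
\item[(b)] The exponentiated periods. Normalize $E_i=\exp\int\omega_i$ by $E_i\sim x$ at infinity. With $\eps_j$ either endpoint of the $j$-th cut, put
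$$\mathsf C_i=E_i(\eps_i)^2,\qquad \mathsf c_{ij}=E_i(\eps_j)\quad(i\neq j).$$
\item[(c)] The matrix $\Pi=\big(\oint_ix^{k-1}dx/\sqrt\sigma\big)_{1\leq i,k\leq N}$ and the discriminant $\Delta$ of $\sigma$. We normalize them by
$$\mathsf A=\det\Pi\cdot\prod_{i<j}\mathsf c_{ji},\qquad 
\mathsf D=\frac{\Delta}{\prod_i16\,\mathsf C_i\cdot\prod_{i<j}\mathsf c_{ij}^8}.$$
\item[(d)] The operator $\sG$. For a polynomial $f$, let $\sG f$ be the unique differential
$$\tfrac12df+(\text{polynomial})\cdot dx/\sqrt\sigma$$
which is $O(dx/x^2)$ at infinity and satisfies $\oint_i\sG f=0$ for all $i$.
\end{itemize}
All of these are holomorphic in the coefficients of $\sigma$, so power series may be substituted for the coefficients. At $\sigma_0$, we have
$$\omega_i=\frac{dx}{x-z_i},\qquad \mathsf C_i=0,\qquad \mathsf c_{ij}=z_j-z_i,\qquad \mathsf A=\mathsf D=1,\qquad\sG=0.$$

\subsection{The descendent potential}\label{pot}
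Now let $z_1,\dots,z_N$ be the roots of $x^N=q$, and let $h_1,\dots,h_N$ be new variables. Consider power series $\psi$ in $h$ and $t$, without constant term, whose coefficients are rational functions of $x$ which vanish at infinity and have poles only at the $z_i$. Exactly one such series satisfies
\begin{equation}\label{curve}
\Res_{z_i}\psi\,dx=h_i,\qquad T=Y+\frac{q\,x^Ne^{v_0}}{Y}\ \text{ has no poles},\qquad\text{where } Y=x^Ne^{\psi}.
\end{equation}
The coefficients of $T$ are then polynomials in $x$. Weierstrass preparation gives
\begin{equation}\label{weier}
T^2-4q\,x^Ne^{v_0}=M^2\sigma,
\end{equation}
where $\sigma$ is monic of degree $2N$, and $M=1+\cdots$ has polynomial coefficients. If $v_0=0$, then $M=1$, and $T$ is simply the general monic polynomial of degree $N$ near $x^N+q$. Put
$$\rho=d\log Y,\qquad \mathsf p_i=(-1)^N\,\frac{\mathsf C_i}{q\,h_i}\prod_{j\neq i}\mathsf c_{ij}^2 .$$
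Each $\mathsf p_i$ is an invertible power series. For divisor classes $\beta_1,\dots,\beta_N$, set $\xi_i=\beta_i-K/2$ and
\begin{align*}
\mathsf W&=\prod_i\mathsf p_i^{-\chi(\beta_i)}\cdot\prod_{i\neq j}\mathsf c_{ij}^{\,\chi(\beta_i-\beta_j)}\cdot\mathsf A^{-\se/2}\,\mathsf D^{\mathsf s/8},\\
\eta_0&=\sum_i\xi_i\,\omega_i-\frac K2\,\varpi,\qquad f_0=v_1+K\Big(\frac{v_0}2-\log M\Big),\\
\Phi&=\oint f_0\cdot\Big(\eta_0+\frac12\sG f_0\Big)-\oint v_2\,\rho+\chi\oint\big(v_0\,\rho-(\rho+\varpi)\log M\big).
\end{align*}
The dot in $\Phi$ is the intersection product on $H^2(X)$.

\begin{theorem}\label{t1}
For $g=1$, and for all $N$ and $\beta$,
$$Z^1_{X,N,\beta}(t)=\sum_{\beta_1+\dots+\beta_N=\beta}\ \prod_{i}\SW(\beta_i)\,q^{-\beta_i(\beta_i+K)/2}\cdot\Big[h_1^{d(\beta_1)}\cdots h_N^{d(\beta_N)}\Big]\ \mathsf W\,e^{\Phi}.$$
\end{theorem}

The sum is finite, and the brackets denote a coefficient.

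\subsection{Virtual Euler characteristics and other genera}\label{gen}
For an arbitrary genus, define operators from differentials to functions by
$$(\sF^\pm\alpha)(x)=\oint F\big(\pm(x-x')\big)\,\alpha(x'),\qquad\sF=\sF^++\sF^-.$$
In \eqref{curve} and \eqref{weier}, replace $v_0$ by
\begin{equation}\label{V}
V=v_0-NF(-x)+\sF\rho .
\end{equation}
There is again a unique solution, now a series in $h$, $t$ and the $F_k$. Define $\mathsf W$ and $\eta_0$ as before, and set
$$f_0=v_1+K\Big(\frac{v_0}2-\log M+\sF^-\rho\Big),\qquad f=(1-\sF\sG)^{-1}(f_0+\sF\eta_0),\qquad\eta=\eta_0+\sG f,$$
$$\Phi^g=\frac12\oint(f\cdot\eta_0+f_0\cdot\eta)-\oint v_2\,\rho+\chi\oint\Big(\big(v_0+\tfrac12\sF\rho\big)\rho-(\rho+\varpi)\log M\Big).$$

\begin{theorem}\label{t2}
For all $g$, $N$ and $\beta$,
$$Z^g_{X,N,\beta}(t)=\sum_{\beta_1+\dots+\beta_N=\beta}\ \prod_{i}\SW(\beta_i)\,q^{-\beta_i(\beta_i+K)/2}\cdot\Big[h_1^{d(\beta_1)}\cdots h_N^{d(\beta_N)}\Big]\ \frac{\mathsf W\,e^{\Phi^g}}{\det(1-\sF\sG)^{\se/2}}.$$
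\end{theorem}

The determinant is defined because $\sF$ has finite rank when $F$ is a polynomial. By homogeneity, the $F_k$ may be given numerical values, and each summand then has coefficients in $\mathbb C((q^{1/N}))$. In case (ii) above, only the value at $h=0$ is needed, where all the cuts are closed.

When $g\neq1$ or $v_0\neq0$, the curve is defined implicitly, as in Lagrange inversion. We do not evaluate the determinant in terms of classical functions, and we do not treat irregular surfaces.

The rationality conjectured in \cite{JOP,OP} can be read off from the shape of the formula.\footnote{We include the short deduction, but claim no priority for the statement. To our recollection, a proof for $p_g=0$ by wall-crossing has been announced by R.~Anderson.}

\begin{corollary}\label{rat}
For $g=1+u$, every coefficient in $t$ of $Z^g_{X,N,\beta}(t)$ is a rational function of $q$.
\end{corollary}

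\subsection{Rank 2 and theta functions}
For $N=2$, the curve is elliptic. Let $\mathfrak q=y_1y_2$ and
$$\phi_\pm=\prod_{k\geq1}(1\pm\mathfrak q^k),\qquad\vartheta_\pm=\phi_\pm^{-2}\prod_{k\geq0}(1\pm\mathfrak q^ky_1)(1\pm\mathfrak q^ky_2),$$
$$u_1=4\Big(y_1\frac{\partial}{\partial y_1}-y_2\frac{\partial}{\partial y_2}\Big)\frac{\vartheta_-}{\vartheta_+},\qquad u_2=\Big(\frac{\vartheta_-\phi_-^2}{\vartheta_+\phi_+^2}\Big)^4-1 .$$
Let $c_1,c_2$ be the Chern classes of the derived dual of $S$, restricted to a point of $X$.

\begin{theorem}\label{t3}
Assume $p_g=0$. For every polynomial $R(c_1,c_2)$ of weighted degree $2n+\beta^2$,
\begin{multline*}
\int_{[\Quot_X(\mathbb C^2,\beta,n)]^{\vir}}R(c_1,c_2)=2^{2\beta K-\beta^2}\sum_{\substack{\beta_1+\beta_2=\beta\\ \beta_i\ \mathrm{effective}}}(-1)^{d(\beta_1-\beta_2)}\\
\cdot\Big[y_1^{d(\beta_1)}y_2^{d(\beta_2)}\Big]\ \vartheta_+^{\beta^2-2\beta K+2}\,\vartheta_-^{K^2-2}\,\phi_+^8\,\phi_-^{3K^2-8}\,R(u_1,u_2).
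\end{multline*}
The class $0$ counts as effective.
\end{theorem}

\subsection{Related work}
Our main tool is Nekrasov's $qq$-character identity \cite{N}. We prove it on $X$ by means of Hecke correspondences, in the manner of Negu\c t \cite{Ng}. Equation \eqref{curve} is the Seiberg--Witten curve of $U(N)$ gauge theory with $N$ flavors \cite{NO}, deformed by a potential as in \cite{MN}.

For $v_0=0$, the factors $\det\Pi^{-\se/2}$ and $\Delta^{\mathsf s/8}$ are the gravitational couplings predicted in \cite{LNS,MM,MW}. They were established in rank $2$, without matter in \cite{NY} and with one flavor in \cite{GNY2}. Other cases were tested to finite order in \cite{MMZ}. We need them in all ranks and with all descendents. Our integration of the degree $4$ equation is modeled on genus one calculations for matrix models \cite{C,EKK}; see also \cite{BGG}. The method of Section \ref{s2} is the Hubbard--Stratonovich transformation, which here turns out to be exact.

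For a single Hilbert scheme of points, related universal series are determined in \cite{GM,W}. Relations from the Quot schemes with $N=2$ underlie the recent proof of Bloch's conjecture in \cite{OA}, which evaluates only a few fixed point contributions. These results are not used below.

\section{The descendent potential: Theorem \ref{t1}}\label{s1}

\subsection{Strategy}
Torus localization reduces the theorem to the evaluation of a series $\ZZ$ of integrals over products of Hilbert schemes of points. We then proceed as follows.
\begin{itemize}
\item[(i)] Adding one point yields an equation with values in $H^*(X)$.
\item[(ii)] Its components in $H^0$ and $H^2$ determine a curve and a differential.
\item[(iii)] Its component in $H^4$ determines $q\,\partial_q\log\ZZ$, which we integrate.
\end{itemize}
We first collect the facts about curves which will be needed.

\subsection{The spectral curve}\label{spec}
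Factor $\sigma=\prod\sigma_j$, where $\sigma_j=(x-x_j)^2-4\delta_j$ vanishes at the ends of the $j$-th cut. Near this cut, every holomorphic multiple of $dx/\sqrt\sigma$ has the form
\begin{equation}\label{local}
\text{const}\cdot\frac{dx}{\sqrt{\sigma_j}}+d\big(k\sqrt{\sigma_j}\big),\qquad k\text{ holomorphic}.
\end{equation}
Now $dx/\sqrt{\sigma_j}=d\log b_j$ for $b_j=\frac12(x-x_j+\sqrt{\sigma_j})$. Hence
$$E_i=\mathsf c_{ij}\,b_j^{\delta_{ij}}\exp\big(k\sqrt{\sigma_j}\big),\qquad\log\mathsf c_{ij}=\oint_j\log\big(E_i/b_j^{\delta_{ij}}\big)\frac{dx}{\sqrt{\sigma_j}}.$$
This also defines a unit $\mathsf c_{ii}$, equal to $1$ at $\sigma_0$, and $\mathsf C_i=\mathsf c_{ii}^2\delta_i$. It follows that the objects of Section \ref{hyp} are holomorphic in $\sigma$. Their Taylor coefficients are polynomials over $\mathbb Q$ in $x$, $z_i$, $(x-z_i)^{-1}$ and $(z_i-z_j)^{-1}$.

For the equivariant theory, let $q,z_1,\dots,z_N$ be independent, and replace $x^N$ in \eqref{curve} and \eqref{weier} by
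$$P(x)=\prod_i(x-z_i)+q .$$
Then $T=Pe^\psi+qe^{v_0-\psi}$. The coefficient of a monomial in $T$ is $P-q$ times the same coefficient of $\psi$, plus an expression in lower coefficients. Since $P-q$ has simple zeros, the absence of poles determines the polar parts of this coefficient of $\psi$, apart from the residues, which are prescribed. Thus \eqref{curve} has a unique solution.

Let $\sy=Y-qPe^{v_0}/Y=M\sqrt\sigma$. We have
\begin{equation}\label{delta}
\delta_i=-\frac12\oint_i\sqrt{\sigma_i}\,dx=-\frac12\oint_i\frac{\sy\,dx}{M\prod_{j\neq i}\sqrt{\sigma_j}}.
\end{equation}
If $h_i=0$, the recursion creates no pole at $z_i$, so $\delta_i=0$. To first order, \eqref{delta} gives $\delta_i=-qh_i/P'(z_i)$. Therefore $\mathsf p_i$ is a power series with constant term $\prod_{j\neq i}(z_j-z_i)$.

\subsection{Variational formulas}
Assume that $\sigma$ has distinct roots. A function near a cut is \emph{even} or \emph{odd} according to its behavior under $\sqrt\sigma\mapsto-\sqrt\sigma$. At a root $\eps$, we use the coordinate $\zeta=\sqrt{x-\eps}$. Residues of even functions are taken in the $x$-plane.

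Let $\mathsf C_{ii}=\mathsf C_i$, and let $\mathsf C_{ij}=\mathsf c_{ij}^2$ for $i\neq j$. For numbers $\xi_i$ and a polynomial $f$, set
\begin{align}
j\,dx&=\sum\xi_i\omega_i+\sG f-\tfrac12df,\label{j}\\
H&=-\frac12\sum_{i,k}\xi_i\xi_k\log\mathsf C_{ik}+\sum_i\xi_i\oint f\omega_i+\frac12\oint f\,\sG f.\label{H}
\end{align}

\begin{lemma}\label{rauch}
The form $\oint\tilde f\,\sG f$ is symmetric, so the variation of $H$ with respect to $f$ is $\oint\delta f\cdot j\,dx$. Moreover, $\mathsf c_{ji}=-\mathsf c_{ij}$ for $i\neq j$, and
$$\partial H/\partial\eps=-\Res_\eps\,j^2dx .$$
\end{lemma}

\proof Let $J$ be the primitive of $\sG f$ which vanishes at infinity. By \eqref{local}, near each cut $J$ is the sum of $f/2$, a constant and a holomorphic multiple of $\sqrt\sigma$. Shrinking the contour in $\oint J\,\sG\tilde f=0$ gives the symmetry.

Next, let $\tilde\jmath$ be attached to $(\tilde\xi,\tilde f)$. The differential $\partial_\eps j\,dx$ is regular at infinity and has no periods. Let $J$ now be its primitive vanishing at infinity. Near the $i$-th cut, $J$ is a constant $n_i$ plus an odd function. The odd function vanishes at the roots other than $\eps$, and has polar part $-j_\eps/\zeta$ at $\eps$, where $j=j_\eps/\zeta+\cdots$. From $\oint J(\tilde\jmath+\tilde f'/2)\,dx=0$, we obtain
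$$\Res_\eps\,j\tilde\jmath\,dx=\sum n_i\tilde\xi_i-\frac12\,\partial_\eps\oint\tilde f\,j\,dx .$$
For $j\,dx=\omega_k$, we have $J=\partial_\eps\log E_k$ and $n_i=\frac12\partial_\eps\log\mathsf C_{ki}$. The identity now gives the derivatives of all three terms of $H$. It also shows that $\mathsf C_{ik}/\mathsf C_{ki}$ is constant, whence $\mathsf c_{ji}=-\mathsf c_{ij}$.\qed
\vskip.1in

Let $B$ be the symmetric bidifferential on the hyperelliptic curve with a double pole on the diagonal and no periods around the cuts \cite[Chapter II]{F}. Write
$$B=\big((\zeta-\zeta')^{-2}+B_\eps+\cdots\big)\,d\zeta\,d\zeta'$$
at $\eps$. If $\bar x'$ is the point over $x'$ on the second sheet, then
$$B(x,x')+B(x,\bar x')=\frac{dx\,dx'}{(x-x')^2}.$$
Put $\gamma(x,x')=B(x,\bar x')/dx\,dx'$. Expanding at $x'=\infty$ and comparing with the definition of $\sG$, we find
\begin{equation}\label{gamma}
\gamma(x,x')\,dx=\sG\Big(\frac1{x'-x}\Big).
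\end{equation}
The function $\gamma(x)=\gamma(x,x)$ is even, with poles only at the roots of $\sigma$, where
\begin{equation}\label{gamma2}
\gamma(x)=-\frac1{16\zeta^4}-\frac{B_\eps}{4\zeta^2}+O(1).
\end{equation}

\begin{lemma}\label{berg}
We have $B_\eps=-\partial_\eps\big(2\log\det\Pi+\frac14\log\Delta\big)$.
\end{lemma}

\proof The differential $B(x,\eps)$ is proportional to $\big(\frac1{x-\eps}+r(x)\big)dx/\sqrt\sigma$ for a polynomial $r$ of degree at most $N-2$. Expansion in $\zeta$ gives $B_\eps=r(\eps)-\frac14\partial_\eps\log\Delta$. Since this differential has no periods around the cuts,
$$\partial_\eps\oint_i\frac{x^kdx}{\sqrt\sigma}=\frac12\oint_i\Big(\frac{x^k-\eps^k}{x-\eps}-\eps^kr(x)\Big)\frac{dx}{\sqrt\sigma}.$$
Taking the trace over $0\leq k<N$ yields $\partial_\eps\log\det\Pi=-r(\eps)/2$.\qed

\subsection{Localization}
Let a torus act on $\mathbb C^N$ with weights $w_1,\dots,w_N$, and write $P=\prod(x-w_j)$. The fixed subsheaves split as $S=\bigoplus S_i$ with $S_i=I_{Z_i}(-D_i)$. The fixed loci are therefore
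$$\prod_iX^{[m_i]}\times|\beta_i|,\qquad n=|m|-\sum_i\tfrac12\beta_i(\beta_i+K).$$
Let $h_i$ be the hyperplane class of $|\beta_i|$, and put $a_i=w_i-h_i$. The universal sheaf $\EE_i=S_i\otimes K$ has Chern character $e^{a_i+K-\beta_i}\,\ch(I_{Z_i})$. Let $\mathcal T_i=\pi_*(\OO_{Z_i}\otimes\det\EE_i)$, a bundle of rank $m_i$. Serre duality gives
$$\RHom_\pi(S_i,\OO)=\mathbb C^{\chi(\beta_i)}e^{-a_i}-\mathcal T_i^\vee .$$
By \cite[Section 2]{L}, the virtual class of the fixed locus is
$$\prod_i\Eu(\mathcal T_i^\vee e^{w_i})\cap\big([X^{[m_i]}]\times[\,|\beta_i|\,]^{\vir}\big),$$
where $\Eu$ is the Euler class. The virtual normal bundle is $\sum_{i\neq j}\RHom_\pi(S_i,\OO e^{w_j}-S_j)$. Set $X^{[m]}=\prod X^{[m_i]}$ and
$$\mu_m=\prod_{i,j}\Eu(\mathcal T_i^\vee e^{w_j})\prod_{i\neq j}\frac{\Eu\big(\RHom_\pi(\EE_i,\EE_j)\big)}{(w_j-a_i)^{\chi(\beta_i)}},\qquad
\ZZ=\sum_mq^{|m|}\int_{X^{[m]}}\mu_m\,e^{\tau(t)}.$$
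The coefficients of $\ZZ$ are rational in $a$ and $w$. By virtual localization \cite{GP}, the equivariant lift of $Z^1_{X,N,\beta}(t)$ equals
\begin{equation}\label{loc}
\sum_{\beta_1+\dots+\beta_N=\beta}\ \prod_{i}\SW(\beta_i)\,q^{-\beta_i(\beta_i+K)/2}\cdot\Big[h_1^{d(\beta_1)}\cdots h_N^{d(\beta_N)}\Big]\,\ZZ .
\end{equation}
Until Section \ref{weights}, we regard the $a_i$ and $w_j$ as distinct complex numbers, and $\ZZ$ as a power series in $q$ and $t$. The cuts will be centered at the $a_i$, and $\oint$ will mean the sum of the residues at these points.

\subsection{Universality}
Let $\bY_i(x)$ be the product of $x-r$ over the virtual Chern roots $r$ of $\EE_i$, and let $\bY=\prod\bY_i$. Explicitly,
\begin{equation}\label{logY}
\log\bY_i(x)=\log(x-a_i)-\sum_{k\geq1}\frac{(k-1)!\,\ch_k\big(I_{Z_i}(K-\beta_i)\big)}{(x-a_i)^k}.
\end{equation}
For classes $A$ on the spaces $X^{[m]}\times X$, define the average
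$$\langle A\rangle=\ZZ^{-1}\sum_mq^{|m|}\int_{X^{[m]}}\mu_m\,e^{\tau(t)}A ,$$
which takes values in $H^*(X)$. Write
$$\varphi=\langle\log\bY\rangle=\varphi_0+\varphi_1+\varphi_2,$$
where subscripts indicate the complex degree. By \eqref{logY}, the coefficients of $\varphi-\sum\log(x-a_i)$ are rational in $x$, vanish at infinity, and have poles only at the $a_i$. The residue at $a_i$ is exactly $\beta_i-K$.

We use the recursion of \cite[Proposition 3.1]{EGL}, extended to products of Hilbert schemes in \cite[Section 5]{GNY1} and \cite[Section 2]{L}. It expresses the pushforward to $X^r$ of any polynomial in the Chern characters of the universal ideal sheaves on $X^{[m]}\times X^r$ as a universal polynomial in diagonals and Chern classes of the factors. By Riemann--Roch, each coefficient of $\ZZ/\ZZ|_{q=0}$ is thus a universal polynomial in the integrals over $X$ of monomials in $t_k,\beta_i,K,c_2(X)$.

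The series $\ZZ$ is multiplicative under disjoint unions. Applying this to several copies of $X$ shows that $\log\ZZ$ is \emph{linear} in these integrals. Consequently, its $r$-th derivative in $t$ along classes $\gamma_1,\dots,\gamma_r$ has the form $\int_X\gamma_1\cdots\gamma_r\,W_r$.

Since $X$ has no odd cohomology, the $r$-th cumulant of the classes $\log\bY$ on $X^r$ is therefore pushed forward from the small diagonal. Its restriction to that diagonal is divisible by $c_2(X)^{r-1}$, and so vanishes for $r\geq3$. The cumulant expansion reduces to
\begin{equation}\label{cum}
\langle\bY(x)^{\pm1}\rangle=\exp\Big(\pm\varphi(x)+\tfrac12\,c_2(X)\,\Gamma(x,x)\Big).
\end{equation}
Here $\Gamma(x,x')$ is the degree $0$ part of $W_2$ for the pair $\log\bY(x),\log\bY(x')$. Equivalently, it is the scalar response of $\varphi_1(x)$ to the variation $\delta v_1=1/(x'-x)$, because this variation inserts $\log\bY(x')$.

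\subsection{The loop equation}
Let $\mathsf{pt}$ be the class of a point, and define
$$U=\log P+t''+\frac K2\,t'''+\Big(\frac{K^2}4-\chi\,\mathsf{pt}\Big)t''''.$$
Its components satisfy
\begin{equation}\label{U}
U_0=\log P+v_0,\qquad U_1=\Big(v_1+\frac K2v_0\Big)',\qquad U_2-\frac K2U_1'=(v_2-\chi v_0)''.
\end{equation}

\begin{proposition}\label{loop}
The series $\big\langle\bY(x+K)+q\,e^{U(x)}\,\bY(x)^{-1}\big\rangle$ has no poles at the $a_i$.
\end{proposition}

\proof Fix $i$ and $m$, and obtain $m'$ by raising $m_i$ by $1$. Consider the nested Hilbert scheme of pairs $\EE_i'\subset\EE_i$ of colength $1$, together with the other $Z_j$. It maps to $X^{[m]}\times X$ by $p$ and to $X^{[m']}\times X$ by $p'$, the second factor recording the support of the line $\mathcal L=\EE_i/\EE_i'$. Let $\ell=c_1(\mathcal L)$.

Choose locally free resolutions $A_1\to A_0$ of $\EE_i$ and $A_1'\to A_0'$ of $\EE_i'$. By \cite[Section 1]{EGL} and \cite[Section 2]{Ng}, the nested Hilbert scheme is a zero locus of the expected dimension in two ways. It is the locus of quotients $A_0\to\mathcal L$ which kill $A_1$. It is also the locus of lines $\mathcal L\otimes K\subset A_1'$ which map to zero in $A_0'$. The projective bundle formula gives, for power series $k$ in $x-a_i$,
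\begin{equation}\label{push}
p_*k(\ell)=\oint_i\frac{k(x)\,dx}{\bY_i(x)},\qquad p'_*k(\ell)=\oint_ik(x)\,\bY_i(x+K)\,dx .
\end{equation}

Passing from $\EE_i$ to $\EE_i'$ adds $\mathcal L$ to $\mathcal T_i$. For $j\neq i$, it subtracts $\EE_j^\vee\otimes\mathcal L$ from $\RHom_\pi(\EE_j,\EE_i)$, and $\EE_j\otimes\mathcal L^{-1}\otimes K^{-1}$ from $\RHom_\pi(\EE_i,\EE_j)$. By Riemann--Roch for the diagonal, it adds $U(\ell)-\log P(\ell)$ to $\tau(t)$. Thus
$$\mu_{m'}\,e^{\tau(t)}\prod_{j\neq i}\bY_j(\ell+K)=-\,\mu_m\,e^{\tau(t)}\,e^{U(\ell)}\prod_{j\neq i}\bY_j(\ell)^{-1},$$
where $\tau(t)$ is pulled back by $p'$ on the left and by $p$ on the right. Multiply by $k(\ell)$ and push forward to $X$ using \eqref{push}. The polar part at $a_i$ of the $m'$ term of $\langle\bY(x+K)\rangle$ then cancels that of the $m$ term of $\langle qe^U\bY^{-1}\rangle$. The terms of $\langle\bY(x+K)\rangle$ with $m_i=0$ have no pole at $a_i$.\qed

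\subsection{Solution of the loop equation}

\subsubsection{Degree $0$}
Let $Y=e^{\varphi_0}$. By Proposition \ref{loop}, the coefficients of $T=Y+qe^{U_0}/Y$ are polynomials. Define $\sy=M\sqrt\sigma$ and $\rho=d\varphi_0$ as before. At $q=0$, we have $M=1$ and $\sigma=\prod(x-a_i)^2$. Formula \eqref{delta} gives
\begin{equation}\label{delta2}
\delta_i=q\,e^{U_0(a_i)}\prod_{j\neq i}(a_i-a_j)^{-2}+O(q^2).
\end{equation}
With $h_i=w_i-a_i$, the expressions $\mathsf W$ and $\Phi$ of Section \ref{pot} are now series in $q$ and $t$.

\begin{proposition}\label{main}
We have $\ZZ=\mathsf W\,e^\Phi$.
\end{proposition}

The proof occupies the rest of this subsection. Let $\OO=\prod_i\mathbb C[[x-a_i,q,t]]$ be the ring of series without poles. The even series are the elements of $\OO[1/\sigma]$, and the odd series are their multiples by $\sqrt\sigma$. By \eqref{delta2}, the roots $\eps$ of $\sigma$ are distinct series in $q^{1/2}$. After adjoining roots of $q$ and inverting $q$, we may expand even and odd series in $\zeta=\sqrt{x-\eps}$. Partial fractions show that $\oint=\sum_\eps\Res_\eps$ on even series.

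\subsubsection{Degree $2$}
Set $\Psi=\varphi-U/2+KU'/4$. In Proposition \ref{loop}, substitute \eqref{cum} and replace $x$ by $x-K/2$. Both terms then have the factor $\exp(U/2-K^2U''/16)$. After removing its part of positive degree, which is a unit without poles, we find that
\begin{equation}\label{sym}
e^{\frac12c_2(X)\Gamma(x,x)}\Big(\frac{T+\sy}2\,e^{\Psi(x+K/2)-\Psi_0(x)}+\frac{T-\sy}2\,e^{\Psi_0(x)-\Psi(x-K/2)}\Big)
\end{equation}
has no poles. Put $\kappa=T/\sy$ and $\lambda=\kappa\Psi_0'$. Then $\kappa$ and $\Psi_0'$ are odd, and
$$\kappa'=(1-\kappa^2)\Psi_0',\qquad\lambda=\sy'/\sy-U_0'/2 .$$
The $H^2$ component of \eqref{sym} states that $j=\Psi_1+K\lambda/2$ has coefficients in $\OO/\sqrt\sigma$. By \eqref{U},
$$j\,dx=\varphi_1dx+\frac K2\,\varpi-\frac12\,df_0 .$$
Hence $j\sqrt\sigma$ has polynomial coefficients, $j+f_0'/2$ vanishes at infinity, and $\oint_ij\,dx=\xi_i$. So $j$ is given by \eqref{j} with $f=f_0$, and
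$$\varphi_1dx=\eta_0+\sG f_0 .$$
Comparing with \eqref{gamma}, we conclude that $\Gamma=\gamma$.

\subsubsection{Degree $4$}
The $H^4$ component of \eqref{sym} states that
$$\Psi_2+\frac{K^2}8\Psi_0''+\frac K2\Psi_0'\Psi_1+\kappa\Big(\frac K2\Psi_1'+\frac12\Psi_1^2+\frac{K^2}8\Psi_0'^2+\frac\se2\gamma\Big)$$
lies in $\OO/\sqrt\sigma$. Substituting $\Psi_1=j-K\lambda/2$, we obtain, modulo $\OO/\sqrt\sigma$,
\begin{equation}\label{psi2}
\Psi_2\equiv-\frac\kappa2\big(j^2+\se\gamma\big)-\frac K2(\kappa j)'+\frac{K^2}8\Lambda,\qquad\Lambda=-\Psi_0''+\lambda\Psi_0'+\kappa(2\lambda'-\lambda^2).
\end{equation}

Let $\partial=q\,\partial_q$, also denoted by a dot. The $\ch_2$ term of \eqref{logY} gives
$$\partial\log\ZZ=\langle|m|\rangle=\frac12\sum(\beta_i-K)^2+\oint x\,\varphi_2\,dx .$$
The series
$$\nu=\partial\varphi_0-\tfrac12=(\partial T-T/2)/\sy$$
lies in $\OO/\sqrt\sigma$ and has no periods. By \eqref{local}, it has a primitive $I\in\sqrt\sigma\,\OO$. Near each $a_i$, the series $I+x/2$ differs by a constant from the global primitive of $\partial\varphi_0$ vanishing at infinity. Since $\varphi_2$ has no residues and vanishes at infinity,
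$$\oint x\,\varphi_2\,dx=-2\oint I\varphi_2\,dx .$$
The ambiguity in \eqref{psi2} does not contribute to the right side. Using \eqref{U} and integrating by parts, we arrive at
\begin{multline}\label{dlog}
\partial\log\ZZ=\frac12\sum(\beta_i-K)^2-\partial\oint(v_2-\chi v_0)\rho\\
+\oint\big(I\kappa j^2-\nu\kappa\,K\cdot j\big)dx+\oint I\Big(\se\,\kappa\gamma-\frac{K^2}4\Lambda\Big)dx .
\end{multline}

\subsubsection{Residues at the branch points}
At a root $\eps$, write
$$\operatorname{artanh}(\sy/T)=\alpha\zeta+\alpha_3\zeta^3+\cdots.$$
The derivatives of this series under $d/dx$ and $\partial$ are $\Psi_0'$ and $\nu$, and its hyperbolic cotangent is $\kappa$. Therefore
\begin{gather*}
I=-\dot\eps\alpha\zeta+\Big(\frac23\dot\alpha-\dot\eps\alpha_3\Big)\zeta^3+\cdots,\qquad
I\kappa=-\dot\eps+\Big(\frac{2\dot\alpha}{3\alpha}-\frac{\dot\eps\alpha^2}3\Big)\zeta^2+\cdots,\\
-\Psi_0''+\lambda\Psi_0'=\frac{\alpha}{2\zeta^3}+\cdots,\qquad
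2\lambda'-\lambda^2=-\frac5{4\zeta^4}-\frac{\lambda_\eps}{\zeta^2}+\cdots,
\end{gather*}
where $\lambda=1/(2\zeta^2)+\lambda_\eps+\cdots$. From $\sy=M\sqrt\sigma$ and $T(\eps)^2=4qe^{U_0(\eps)}$, we read off
\begin{equation}\label{alpha}
\alpha^2=\frac{M(\eps)^2\sigma'(\eps)}{4q\,e^{U_0(\eps)}},\qquad\lambda_\eps=(\log M)'(\eps)+\frac14\partial_\eps\log\Delta-\frac12U_0'(\eps).
\end{equation}

Consider the third term of \eqref{dlog}. We have
$$\nu\kappa=\partial\log\sy-\frac12=\partial\log M-\frac12\sum_\eps\frac{\dot\eps}{x-\eps}-\frac12,\qquad\oint\frac{j\,dx}{x-\eps}=-\frac12f_0'(\eps).$$
Let $H$ be given by \eqref{H} with $f=f_0$, using the intersection product. Since $\partial f_0=-K\,\partial\log M$, Lemma \ref{rauch} shows that the third term equals
\begin{equation}\label{third}
\partial H+\frac K2\cdot\sum_i\xi_i-\frac K4\cdot\sum_\eps\dot\eps\,f_0'(\eps).
\end{equation}
By \eqref{gamma2} and the expansions above, the fourth term of \eqref{dlog} equals
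\begin{equation}\label{fourth}
\sum_\eps\Big(\frac\se4\,\dot\eps B_\eps-\frac{K^2}4\,\dot\eps\lambda_\eps+\Big(\frac{K^2}4-\frac\chi2\Big)\frac{\dot\alpha}\alpha+\frac\chi4\,\dot\eps\alpha^2\Big).
\end{equation}

Two global identities remain. First, $\nu\Psi_0'$ has residue $-\dot\eps\alpha^2/4$ at $\eps$. Hence
\begin{equation}\label{id1}
\sum_\eps\dot\eps\alpha^2=-4\oint\Big(\partial\varphi_0-\frac12\Big)\Big(\rho-\frac12dU_0\Big)=2N-2\,\partial\oint U_0\,\rho .
\end{equation}
Second, let $r=qe^{U_0}/Y^2$ and $L=\log(\sqrt\sigma/Y)$. The differential
$$\log(1-r)\,d\log r=(\log M+L)(dU_0-2\rho)$$
is exact, as one sees by expanding in $r$. Also $\oint\log M\,dU_0=0$ because there are no poles, and $\oint L\rho=0$ because $L$ vanishes at infinity. Since $dL=\varpi-\rho$, we obtain
\begin{equation}\label{id2}
\frac12\sum_\eps U_0(\eps)-\oint U_0\,\rho=-2\oint\rho\log M .
\end{equation}

\subsubsection{Integration}
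Insert Lemma \ref{berg} and \eqref{alpha}--\eqref{id1} into \eqref{dlog}. The terms $(\log M)'(\eps)$ in \eqref{third} and \eqref{fourth} cancel. Besides $\partial H$ and $-\partial\oint(v_2-\chi v_0)\rho$, the following terms are left.
\begin{itemize}
\item The constants add up to
$$\frac12\sum(\beta_i-K)^2+\frac K2\cdot\sum\xi_i-N\Big(\frac{K^2}4-\frac\chi2\Big)+\frac{N\chi}2=\sum\chi(\beta_i).$$
\item The coefficient of $\partial\log\det\Pi$ is $-\se/2$, and that of $\partial\log\Delta$ is
$$-\frac\se{16}-\frac{K^2}{16}+\frac{K^2}8-\frac\chi4=\frac{\mathsf s}8 .$$
\item The terms in $U_0$ are $\chi\,\partial\big(\frac14\sum U_0(\eps)-\frac12\oint U_0\rho\big)$. By \eqref{id2}, this is $-\chi\,\partial\oint\rho\log M$.
\item The other terms are the derivative of
$$-\frac K4\cdot\sum_\eps\Big(v_1+\frac K2v_0\Big)(\eps)+\Big(\frac{K^2}4-\frac\chi2\Big)\sum_\eps\log M(\eps)=-\oint\Big(\frac K2\cdot f_0+\chi\log M\Big)\varpi .$$
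\end{itemize}
Altogether,
$$\partial\log\ZZ=\sum\chi(\beta_i)+\partial\Big(\Phi-\frac12\sum_{i,k}\xi_i\cdot\xi_k\log\mathsf C_{ik}-\frac\se2\log\det\Pi+\frac{\mathsf s}8\log\Delta\Big).$$
The right side is $\partial\log(\mathsf We^\Phi)$, by the identities
$$\chi(\beta_i)=\frac{\xi_i^2}2-\frac{\mathsf s}8,\qquad\chi(\beta_i-\beta_j)+\chi(\beta_j-\beta_i)=(\xi_i-\xi_j)^2+\frac{\se+\mathsf s}2 .$$

It remains to compare the values at $q=0$. There, \eqref{delta2} gives $\mathsf p_i=e^{v_0(a_i)}\prod_{j\neq i}(w_j-a_i)$. Hence
$$\mathsf We^\Phi\big|_{q=0}=\mu_0\exp\sum_i\Big(-v_2+(\beta_i-K)\cdot v_1-\frac12(\beta_i-K)^2v_0\Big)(a_i).$$
The exponent is $-\sum_i\int_Xt(a_i+K-\beta_i)$, which is the value of $\tau(t)$ for $m=0$. Proposition \ref{main} follows.\qed

\subsection{Removing the weights}\label{weights}
Substitute $a_i=w_i-h_i$ and expand in $h$. Then $\psi=\log(Y/P)$ becomes a series in $q,h,t$, without constant term, whose coefficients have poles only at the $w_i$. It vanishes at infinity, its residues are the $h_i$, and $Pe^\psi+qe^{v_0-\psi}$ has no poles. These properties determine $\psi$, by the recursion of Section \ref{spec} with $P$ in place of $P-q$.

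The solution of Section \ref{spec} has the same properties once the roots $z_i=w_i+O(q)$ of $P-q$ are expanded in $q$. The two solutions therefore agree, and so do the associated series $\mathsf We^\Phi$. By \eqref{loc} and Proposition \ref{main}, Theorem \ref{t1} holds equivariantly.

Fix a monomial in $t$. The corresponding equivariant series is a polynomial in $q^{\pm1}$ and the coefficients of $P$: the Quot scheme is projective, it carries an action of $GL_N$, and its virtual dimension grows with $n$. Thus both sides of the equivariant formula lie in
$$\mathbb Q\big[q^{\pm1},z_i,(z_i-z_j)^{-1}\big].$$
Expansion in $q$ embeds this ring in $\mathbb Q(w)((q))$, so the formula is an identity in the ring. Specializing the $z_i$ to the roots of $x^N=q$ sets $w=0$ and proves Theorem \ref{t1}.\qed

\section{Virtual Euler characteristics and other genera: Theorem \ref{t2}}\label{s2}

\subsection{Overview}
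The class $\log g(T^{\vir})$ is quadratic in the descendents. By Proposition \ref{main}, $\log\ZZ$ is linear in $v_2$ and quadratic in $v_1$. These two facts allow us to insert $g(T^{\vir})$ exactly, by one Gaussian summation and one Lagrange inversion. We may assume that $F$ is a polynomial, so that all sums below involve finitely many variables.

\subsection{The virtual tangent bundle}
Expand $\log\bY$ at $x=\infty$ and take its K\"unneth components along $H^0(X)$, $H^2(X)$ and $H^4(X)$. Let $\brho$ be the differential of the first component, and let $\bbeta$ be $dx$ times the second. The third is $O(x^{-2})$, and we write it as $-\mathbf m'$ with $\mathbf m=O(x^{-1})$. Then
$$\tau(t)=-\int_X\oint t\,d\log\bY=\oint\big(v_0\,\mathbf m\,dx+v_1\cdot\bbeta-v_2\,\brho\big).$$
Let $\EE=\bigoplus\EE_i$. By Serre duality,
$$T^{\vir}=\sum_j(\mathbf R\pi_*\EE)^\vee e^{w_j}-\RHom_\pi(\EE,\EE).$$
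Let $\widehat F''=F$, with $\widehat F(0)=\widehat F'(0)=0$. By Riemann--Roch, the second summand contributes
$$-\int_X\oint\!\!\oint\Big(\widehat F-\frac K2\widehat F'+\chi\,\mathsf{pt}\,F\Big)(x'-x)\ d\log\bY(x)\,d\log\bY(x')$$
to $\log g(T^{\vir})$. With $\Theta(x)=\sum_jF(w_j-x)$, the first contributes
$$\oint\Theta\,\Big(-\mathbf m\,dx+\frac K2\cdot\bbeta+\chi\brho\Big).$$
Integration by parts now gives
\begin{multline}\label{grr}
\tau(t)+\log g(T^{\vir})=\oint(v_0-\Theta+\sF\brho)\,\mathbf m\,dx-\oint\Big(v_2-\chi\Theta+\frac\chi2\sF\brho\Big)\brho\\
+\oint\Big(v_1+\frac K2\big(\Theta+\sF^-\brho-\sF^+\brho\big)+\frac12\sF\bbeta\Big)\cdot\bbeta .
\end{multline}
Let $\ZZ^g$ be the series $\ZZ$ with the exponential of \eqref{grr} in place of $e^{\tau(t)}$. The localization formula \eqref{loc} holds for $Z^g_{X,N,\beta}$ with $\ZZ^g$ in place of $\ZZ$.

\subsection{Proof of Theorem \ref{t2}}

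\subsubsection{Gaussian summation}
In \eqref{grr}, replace the coefficient of $\mathbf m$ by an independent polynomial $V$, and call the resulting series $\mathcal H(V)$. Let $\rho,M,\sG,\eta_0,\mathsf W$ be attached to the potential $V$.

Insertions of $\brho$ and $\bbeta$ are derivatives of $\ZZ$ in $v_2$ and $v_1$. The series $\ZZ$ depends on $v_2$ only through $\exp(-\oint v_2\rho)$, and $\rho$ is independent of $v_1$ and $v_2$. So $\brho$ may be replaced by $\rho$. Apart from the term $\frac12\oint\sF\bbeta\cdot\bbeta$, Proposition \ref{main} then applies directly, with
$$f_0=v_1+\frac K2\big(V+\Theta+\sF^-\rho-\sF^+\rho\big)-K\log M .$$
The omitted term acts on $\exp\oint f_0\cdot(\eta_0+\frac12\sG f_0)$ as the exponential of a second order operator with constant coefficients. Both $\sF$ and $\sG$ are symmetric. The usual Gaussian formula, applied along each vector of an orthonormal basis of $H^2(X,\mathbb C)$, turns this expression into
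$$\det(1-\sF\sG)^{-b_2(X)/2}\exp\frac12\oint(f\cdot\eta_0+f_0\cdot\eta),\qquad f=f_0+\sF\eta,\quad\eta=\eta_0+\sG f .$$
The other factors of $\mathcal H(V)$ are
$$\mathsf W\exp\Big(-\oint v_2\rho+\chi\oint\Big(\big(V+\Theta-\tfrac12\sF\rho\big)\rho-(\rho+\varpi)\log M\Big)\Big).$$

\subsubsection{Lagrange inversion}
Insertions of $\mathbf m$ are derivatives in the coefficients of $V$. Expanding $\exp\oint\sF\brho\cdot\mathbf m\,dx$, we obtain, in multi-index notation,
$$\ZZ^g=\sum_{k}\frac1{k!}\,\partial_V^k\big((\sF\rho)^k\,\mathcal H\big)\Big|_{V=v_0-\Theta}.$$
By the multivariable Lagrange formula \cite{G}, this sum equals
$$\frac{\mathcal H(V)}{\det\big(1-\sF\circ\partial\rho/\partial V\big)}\qquad\text{at the solution of}\quad V=v_0-\Theta+\sF\rho .$$
This is the equivariant form of \eqref{V}. At this value of $V$, the exponents in $\mathcal H(V)$ add up to $\Phi^g$.

It remains to compute the determinant. Vary $V$ by $\delta V=k'$ for a polynomial $k$. Since
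$$\delta T=\sy\,\big(\delta\varphi_0-\tfrac12\delta V\big)+\tfrac12T\,\delta V$$
has no poles, and $\delta\varphi_0$ has no residues and vanishes at infinity, we have $\delta\varphi_0\,dx=\sG k$. The operator $\sF$ commutes with $d/dx$, so $\sF\,\delta\rho=(\sF\sG k)'$. As $\sG$ kills constants, the determinant is $\det(1-\sF\sG)$. Its total exponent is therefore $-b_2(X)/2-1=-\se/2$.

The weights are removed as in Section \ref{weights}, with the $F_k$ adjoined to the variables $t$. The recursions of Sections \ref{spec} and \ref{weights} still apply, because the coefficients of $\sF\rho$ involve only lower coefficients of $\psi$.\qed

\subsection{Proof of Corollary \ref{rat}}
Let $r_1,\dots,r_N$ be the roots of $x^N=q(1+x)^N$, and let $\Bbbk$ be the field they generate over $\mathbb Q(q)$. For $F=\log(1+u)$, we have
$$e^V=(1+x)^N\exp(v_0+\sF\,d\psi).$$
We center the cuts at the $r_i$ and run the recursion of Section \ref{spec} in $h$ and $t$ alone. The role of $P-q$ is played by $(1-q)\prod(x-r_i)$.

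Since $F'$ is rational, $\sF^\pm$ sends rational differentials without residues to rational functions. Hence $\psi$, $\sigma$ and $M$ have coefficients in $\Bbbk(x)$, and $M=1-q$ at $h=t=0$. The differential $\sG f$ depends only on $df$ and has no residues. So $\eta$, $\mathsf W$ and $\det(1-\sF\sG)$ are defined over $\Bbbk$ as well.

The residues of $\rho,\varpi,\eta_0,\eta$ are independent of $h$ and $t$. Logarithms therefore enter $\Phi^g$ only through its constant term, whose exponential is
\begin{equation}\label{const}
(1-q)^{-2N\chi}\prod_i\Big(\frac{(1-r_i)^N}{1-q}\Big)^{K(\beta_i-K)}\prod_{i\neq j}(1+r_i-r_j)^{(\beta_i-K)(\beta_j-K)}.
\end{equation}
Thus every summand in Theorem \ref{t2} has coefficients in $\Bbbk$. The Galois group permutes the summands, so the sum has coefficients in $\mathbb Q(q)$.\qed

\subsection{Examples}
Let $g=1+u$ and $t=0$. At $h=0$, formula \eqref{delta} gives
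$$\mathsf p_i=\frac{r_i^N}{q(1-q)}\prod_{j\neq i}(r_j-r_i).$$
For $\beta=0$, this combines with \eqref{const} to give
$$\Big(\frac{(1-q)^{2N}}{(1-2^Nq)^N}\prod_{i<j}\big(1-(r_i-r_j)^2\big)\Big)^{K^2},$$
in agreement with \cite[Theorem 18]{OP}.

Next, let $N=1$ and work to first order in $h$. Put $r=q/(1-q)$ and $\varrho=q/(1-q)^2$. Under the substitution $x=x_1+b+\delta_1/b$, the series $V-\log(x/q)$ has no constant term in $b$, and its negative part is $\psi$. With relative errors of order $h^2$, we find
\begin{gather*}
x_1=r-(1+2r)h,\qquad\delta_1=-\varrho h\big(1-(1+2\varrho)h\big),\\
M=(1-q)\Big(1+\frac{2r(1+x)\,h}{1-(x-r)^2}\Big),\qquad\det(1-\sF\sG)=1-2\varrho h .
\end{gather*}
The last identity uses $\sG f=\varrho h\,f'(r)\,dx/(x-r)^2+O(h^2)$. Write $D=\beta-K$. For every class with $d(\beta)=1$, Theorem \ref{t2} evaluates the series of virtual Euler characteristics as
\begin{multline*}
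\SW(\beta)\,q^{-\beta(\beta+K)/2}\,(1-q)^{D^2}\Big(\frac{1-2q}{1-q}\Big)^{DK}\\
\cdot\Big(\chi(\beta)+\frac{(\se+3D^2-2DK)\,q}{(1-q)^2}+DK\,\frac{q(4-6q)}{(1-2q)^2}\Big).
\end{multline*}
For a ruling of $\mathbb P^1\times\mathbb P^1$, this begins with $2q+16q^2$, which agrees with direct integration over $\mathbb P^1$ and $X\times\mathbb P^1$. The term $\se\,q/(1-q)^2$ comes from the determinant. It accounts for the series $24q/(1-q)^2$ found for $K3$ surfaces in \cite[Proposition 40]{OP}.

\section{Rank 2 and theta functions: Theorem \ref{t3}}

\subsection{Uniformization}
We apply Theorem \ref{t1} with $N=2$ and $v_0=v_1=0$. By homogeneity, we may take $q=1$ and $(z_1,z_2)=(1,-1)$. Define $u_1,u_2$ by
$$T=x^2+u_1x+u_2+1,\qquad\sigma=T^2-4x^2 .$$
Then $Y=x^2+u_1x+u_2+O(1/x)$. Since $\Phi=-\oint v_2\rho$, inserting $R(c_1,c_2)$ multiplies $\mathsf W$ by $R(u_1,u_2)$.

Write the curve as $\mathbb C^*/\mathfrak q^{\mathbb Z}$, with coordinate $\zeta$ and involution $\zeta\mapsto1/\zeta$. The first sheet is the annulus between the first cut $|\zeta|=1$ and the second cut $|\zeta|=|\mathfrak q|^{1/2}$. Let $\zeta_0$ be its point at infinity, and put $y_1=\zeta_0^2$ and $y_2=\mathfrak q/y_1$. In the nodal limit, $\zeta/\zeta_0=(x+1)/(x-1)$. Define $\lambda$ by
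$$\frac{dx}{\sqrt\sigma}=-\frac{d\log\zeta}\lambda .$$
Then $\det\Pi=1/\lambda$, and $x\sim\lambda/\log(\zeta/\zeta_0)$ at $\zeta_0$. Let
$$\theta_\pm(\zeta)=\prod_{k\geq0}(1\pm\mathfrak q^k\zeta)(1\pm\mathfrak q^{k+1}/\zeta),\qquad\text{so that}\quad\theta_\pm(y_1)=\phi_\pm^2\vartheta_\pm .$$

The function $Y$ has a double pole at $\zeta_0$ and a double zero over $x=0$. By the nodal limit, the zero is at $-\zeta_0$. Moreover, $Y=1$ at $1/\zeta_0$. Therefore
$$Y=\Big(\frac{\theta_-(y_1)\,\theta_+(\zeta/\zeta_0)}{\theta_+(y_1)\,\theta_-(\zeta/\zeta_0)}\Big)^2 .$$
From $Y\sim x^2$ at $\zeta_0$, we get $\lambda=2\vartheta_-/\vartheta_+$. Near $1/\zeta_0$, we have $Y=1-u_1/x+\cdots$, which gives $u_1=2\,\partial\lambda/\partial\log y_1$ at fixed $\mathfrak q$. Finally, $u_2+1=T(0)$ is the value of $Y$ at $-1/\zeta_0$. These are the formulas for $u_1$ and $u_2$ in the introduction.

Let $c=\lambda/\vartheta_-=2/\vartheta_+$. Comparing poles and periods shows that
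$$E_1=-c\,\frac{\theta_-(\zeta\zeta_0)}{\theta_-(\zeta/\zeta_0)}.$$
Evaluate at $\zeta=1$ and $\zeta=\mathfrak q^{1/2}$, and use the symmetry between the two cuts. We obtain
$$\mathsf c_{21}=-\mathsf c_{12}=c,\qquad\mathsf C_i=c^2y_i,\qquad h_i\mathsf p_i=c^4y_i .$$
In particular, $y_i$ is a unit times $h_i$. By Jacobi's product formula, $\Delta$ is a constant multiple of $\lambda^{12}\mathfrak q\,\phi_-^{24}$. The constant is $2^8$, because $\mathsf D=1$ in the nodal limit. Hence
$$\mathsf A=\vartheta_-^{-1},\qquad\mathsf D=\vartheta_-^{12}\phi_-^{24}.$$

\subsection{Change of variables}
Differentiating \eqref{curve} gives $dh_i=\oint_i(x\,du_1+du_2)\,dx/\sqrt\sigma$. Thus
$$dh_1\wedge dh_2=-du_1\wedge du_2/\lambda .$$
We have $\omega_1-\omega_2=\lambda\,dx/\sqrt\sigma$ and $\omega_1=(x+\text{const})\,dx/\sqrt\sigma$. Lemma \ref{rauch} therefore yields
$$d\log y_1\wedge d\log y_2=4\lambda^3\sum_\eps\frac{\eps\,d\eps}{\sigma'(\eps)}\wedge\sum_\eps\frac{d\eps}{\sigma'(\eps)} .$$
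Put $u=u_2+1$ and $k=u_1^2+4u_2$. The factorization $\sigma=(T-2x)(T+2x)$ shows that the two sums are
$$\frac{k\,du_1-4u_1\,du}{k^2-16u_1^2u}\qquad\text{and}\qquad\frac{-4u_1\,du_1+k\,du/u}{k^2-16u_1^2u},$$
and that $\Delta=2^8u^2(k^2-16u_1^2u)$. Consequently,
$$dh_1\wedge dh_2=-\frac{\lambda^8\phi_-^{24}}{4u}\,dy_1\wedge dy_2=-64\Big(\frac{\vartheta_-}{\vartheta_+}\Big)^4\phi_+^8\,\phi_-^{16}\,dy_1\wedge dy_2 .$$

Since $p_g=0$, we have $\chi(\beta_i)=d(\beta_i)+1$, $\se=12-K^2$ and $\mathsf s=K^2-8$. The coefficient in Theorem \ref{t1} is thus the residue at the origin of
$$(-1)^{\chi(\beta_1-\beta_2)}\,c^{2\beta K-\beta^2-6}\,\vartheta_-^{K^2-6}\,\phi_-^{3K^2-24}\,R(u_1,u_2)\,\frac{dh_1\wedge dh_2}{y_1^{d(\beta_1)+1}y_2^{d(\beta_2)+1}}.$$
Substituting the Jacobian and $c=2/\vartheta_+$ proves Theorem \ref{t3}.\qed

\subsection{Example}
Let $X=\mathbb P^2$, with line class $\mathsf H$. For $\beta=\mathsf H$ and $n=1$, the Quot scheme is $\mathbb P^1\times\mathbb P^2$, on which $c_1c_2$ has degree $1$. In Theorem \ref{t3}, each of the two splittings contributes $1/2$.

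For $\beta=2\mathsf H$ and $n=-2$, the Quot scheme is empty and has virtual dimension $0$. The sum in Theorem \ref{t3} must therefore vanish for $R=1$. We drop the factor $2^{-16}$. The splittings $(2\mathsf H,0)$ and $(0,2\mathsf H)$ each contribute
$$-[y^5]\,(1+y)^{18}(1-y)^7=462 .$$
The splitting $(\mathsf H,\mathsf H)$, for which both cuts are open, contributes
$$[y_1^2y_2^2]\ \vartheta_+^{18}\,\vartheta_-^7\,\phi_+^8\,\phi_-^{19}=2304+242-3993+523=-924 .$$
The total is $0$, as required.

\end{document}
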